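\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}

\theoremstyle{definition}
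\newtheorem{defn}{Definition}
\numberwithin{defn}{section}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{rmk}{section}

\begin{document}

\title{The $O(G)$ and bunchy factor conjectures for graphs\\ without repeated eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The $O(G)$ conjecture of Ashley-Marcus-Tuncel and the bunchy factor conjecture of MacDonald extend the road colouring theorem to directed graphs of non-constant out-degree. We prove both for every strongly connected graph whose adjacency matrix, with generic weights on the edges of its minimal right-resolving factor, has no repeated nonzero eigenvalue. The minimal factor is arbitrary, and so is the number of states at which the graph fails to be bunchy. We also prove both conjectures whenever some simple cycle of the minimal factor lifts to a graph whose cycles all lie in one strong component; this contains the road colouring theorem and MacDonald's generalization of it. The main tool is an elimination procedure that builds a colouring one state at a time, paying for each choice with one dimension of an invariant subspace. The conjectures remain open in general.
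\end{abstract}


\section{Introduction}\label{sec-intro}

\subsection{Background: from the road problem to the $O(G)$ conjecture}

The road problem of Adler-Goodwyn-Weiss \cite{agw} asked whether the edges of a strongly connected, aperiodic graph of constant out-degree can always be coloured to form a synchronizing automaton. Trahtman \cite{traht} proved that they can, and the periodic case was treated in \cite{bp,bf}.

In their classification of one-sided Markov chains, Ashley-Marcus-Tuncel \cite{amt} met a version of the problem with no condition on out-degrees. Every graph $G$ has a smallest right-resolving factor $M(G)$, and the right-resolving homomorphisms $G \to M(G)$ take the place of road colourings. They asked whether a strongly connected graph $G$ also has a unique minimal \emph{synchronizing} factor $O(G)$. This is the $O(G)$ conjecture. MacDonald \cite{mac} identified a candidate for $O(G)$, and showed that it is the right one if every strongly connected graph has a synchronizing factor that is \emph{bunchy}, meaning that it leaves no real choice of colouring. That assertion is the bunchy factor conjecture.

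The published cases are of two kinds. In the first, $M(G)$ has a special form: it has no parallel edges \cite{amt}, or it is a single cycle with multiple edges \cite{mac}. In the second, $G$ is close to bunchy: it is almost bunchy \cite{mac} or weakly almost bunchy \cite{mor}. Morrison \cite{mor} also proved the bunchy factor conjecture, though not the $O(G)$ conjecture, for bi-resolving graphs, by extending Kari's argument for Eulerian graphs \cite{kari}.

\subsection{Main ideas and contributions}

We prove both conjectures under a spectral hypothesis, which asks neither that $M(G)$ have a special form nor that $G$ be close to bunchy. Give each edge of $G$ a weight depending only on the pair of states of $M(G)$ over which it runs. Our main result (Theorem \ref{thm-main}) is that both conjectures hold for $G$ if, for generic weights, each nonzero eigenvalue of the weighted adjacency matrix has a one-dimensional eigenspace. Nothing is required of the eigenvalue $0$. Eigenvalues that come from a bunchy factor may be repeated, and it is enough to verify the hypothesis over one subgraph of $M(G)$ that contains a cycle.

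In particular (Corollary \ref{cor-classes}), both conjectures hold in each of the following cases:
\begin{itemize}
\item the multivariable zeta function of $G$ has a squarefree denominator;
\item the ordinary adjacency matrix of $G$ has only one-dimensional eigenspaces;
\item over some simple cycle of $M(G)$, all the cycles of $G$ lie in one strong component.
\end{itemize}
The third case includes the road colouring theorem and its generalization in \cite{mac}, neither of which we assume. We do not settle either conjecture in full; \S \ref{subsec-remains} says what is left.

As in \cite{ckk,kari,traht,mac}, the task is to find a colouring with a stable pair of states. Trahtman finds one by recolouring edges until one letter has a unique tallest tree. That argument runs along a single simple cycle of $M(G)$, and the graph $G$ may offer no useful choice along any one such cycle. We use the tallest tree only to reach an alternative: either a stable pair exists, or some closed part of $G$ over the cycle has a state that lies on all of its cycles (Proposition \ref{prop-no-feedback}).

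The first new idea is that such a state makes every failure of stability visible in the \emph{nonzero} spectrum of a matrix that does not depend on the colouring (Lemma \ref{lemma-not-nilp}). The second is a way of removing these failures simultaneously (\S \ref{sec-elim}). One choice of colours at one state is enough to remove one eigenvalue, but different eigenvalues can demand opposite choices. We show that removing an eigenvalue enlarges a subspace common to all the colourings still under consideration. The extra dimension lets us make the next choice without reference to the previous ones.

Eigenvectors entered the road problem with Friedman \cite{fried}, whose use of the Perron vector underlies \cite{kari,gp,dr} and our Lemma \ref{lemma-null}(4). Those papers use the Perron vector alone, whereas we use the whole nonzero spectrum. Graphs of constant out-degree with a state on every cycle correspond to finite maximal prefix codes, and were studied by Perrin-Sch\"utzenberger \cite{ps} using factorizations of polynomials. Our Lemma \ref{lemma-dual} is a form of the complete reducibility of birecurrent sets \cite{perrin,dprrr}, and Lemma \ref{lemma-tests} is in the spirit of the Hautus test for controllability \cite{hautus}.

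\subsection{Organization of the paper}

In \S \ref{sec-prelim} we fix notation and quote what we need from \cite{amt,mac}. In \S \ref{sec-spectrum} we state the results and derive them from two propositions. In \S \ref{sec-linear} we describe stability by invariant subspaces, and in \S \ref{sec-elim} we carry out the elimination, which proves the second proposition. Two lemmas from \S \ref{sec-linear} are proved in \S \ref{sec-proofs}. The first proposition is proved in \S \ref{sec-traht}.


\section{Right-resolvers and stability}\label{sec-prelim}

\subsection{Basic definitions}

Our terminology is that of \cite{mac}. Graphs are finite and directed, may have loops and parallel edges, and have an edge leaving every state. We write $V(G)$ for the set of states, $E_{IJ}(G)$ for the set of edges from $I$ to $J$, and $L_I(G)$ for the set of paths, or \emph{words}, starting at $I$. A \emph{follower} of a state is the target of an edge leaving it. A \emph{principal component} is a strong component that no edge leaves. A \emph{feedback state} of a graph is a state that lies on every cycle of that graph.

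A surjective homomorphism $\Phi: G \to H$, with state map $\partial\Phi$, is a \emph{right-resolver} if it maps the edges leaving each state $p$ bijectively onto the edges leaving $\partial\Phi(p)$. We then write $H \leq_R G$. Each word $u \in L_{\partial\Phi(p)}(H)$ has a unique lift starting at $p$, and $p \cdot u$ denotes the state at which the lift ends. Two states $p,q$ in the same fiber are \emph{stable}, written $p \sim_\Phi q$, if every word $u$ from $\partial\Phi(p)$ has an extension $uu'$ with $p \cdot uu' = q \cdot uu'$. The relation $\sim_\Phi$ is \emph{trivial} if it is equality. The right-resolver is \emph{synchronizing} if any two states in the same fiber are stable, and we then write $H \leq_S G$. Isomorphic graphs are identified.

\begin{thm}[\cite{amt}; see \cite{mac}, Theorem 2.2]\label{thm-mg}
Every graph $G$ has a unique $\leq_R$-minimal factor $M(G) \leq_R G$. All right-resolvers $G \to M(G)$ have the same state map $\Sigma_G$.
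\end{thm}

It follows that if $\Psi: G \to H$ is a right-resolver, then $M(H) = M(G)$ and $\Sigma_H \circ \partial\Psi = \Sigma_G$. When $G$ is understood, we write $M = M(G)$ and $V_I = \Sigma_G^{-1}(I)$. We call a right-resolver $G \to M$ a \emph{colouring}, and the edges of $M$ \emph{letters}.

\begin{defn}[classes and sites]
A \emph{class} is a pair $(I,J)$ with $E_{IJ}(M) \neq \emptyset$. A \emph{site} in this class is a pair $(v,J)$ with $v \in V_I$. The \emph{edges of the site} are the edges from $v$ into $V_J$, and the site is \emph{split} if these edges do not all have the same target. The graph $G$ is \emph{bunchy} if no site is split.
\end{defn}

A colouring amounts to a \emph{choice} at each site, namely a bijection between the edges of the site and $E_{IJ}(M)$. The choices at different sites are independent.

\subsection{The conjectures and known reductions}

\begin{thm}[\cite{mac}, Theorems 3.3 and 5.4, Propositions 5.9 and 5.10]\label{thm-mac}
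Let $G$ be a graph.
\begin{enumerate}[label=(\arabic*)]
\item A composition of two right-resolvers is synchronizing if and only if both are. The quotient of $G$ by the stability relation of a colouring is a synchronizing factor of $G$.
\item The graph $G$ has at most one synchronizing factor that is both bunchy and $\leq_S$-minimal. If $G$ is bunchy, it has a unique $\leq_S$-minimal synchronizing factor $O(G)$.
\item There is a bunchy graph $B(G) \leq_R G$ such that every right-resolver from $G$ to a bunchy graph is a composition of right-resolvers through $B(G)$.
\end{enumerate}
\end{thm}

By (1), every colouring of a $\leq_S$-minimal graph has trivial stability relation.

\begin{conj}[$O(G)$ conjecture \cite{amt}]
Every strongly connected graph $G$ has a unique $\leq_S$-minimal synchronizing factor $O(G)$.
\end{conj}

\begin{conj}[bunchy factor conjecture \cite{mac}]
Every strongly connected graph $G$ satisfies $B(G) \leq_S G$.
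\end{conj}

Fix a colouring $\Phi$. A word $u \in L_I(M)$ is \emph{minimal} if no extension $uu'$ satisfies $|V_I \cdot uu'| < |V_I \cdot u|$. The set $V_I \cdot u$ is then a \emph{minimal image}. Words act injectively on minimal images and carry them to minimal images.

\begin{lemma}[\cite{mac}, Lemmas 3.6 and 3.7]\label{lemma-min-img}
Let $\Phi$ be a colouring of a strongly connected graph. All minimal images have the same size, and every state belongs to one. Two states $p,q \in V_I$ are stable if and only if $p \cdot u = q \cdot u$ for every minimal word $u \in L_I(M)$.
\end{lemma}

Consequently, a word that ends with a minimal word is minimal, and a minimal word $u \in L_I(M)$ carries every minimal image in $V_I$ onto $V_I \cdot u$.


\section{The spectrum of a graph over its minimal factor}\label{sec-spectrum}

From now on, $G$ is strongly connected.

\subsection{Weighted adjacency matrices}

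Let $\cX = \C^{V(G)}$ be the space of row vectors, with standard basis $(\delta_v)$, and let $\cX_I$ be the subspace of vectors supported on $V_I$. For each class $(I,J)$, let $A_{IJ}$ be the $V(G) \times V(G)$ matrix that agrees with the adjacency matrix of $G$ on $V_I \times V_J$ and is zero elsewhere. For a family $\theta = (\theta_{IJ})$ of numbers or indeterminates, put
\[
A_G(\theta) = \sum_{(I,J)} \theta_{IJ} A_{IJ}.
\]
None of these matrices depends on a colouring.

\begin{defn}[modules and forks]
A \emph{module} is a subspace $\cY \se \cX$ that is the direct sum of its parts $\cY_I = \cY \cap \cX_I$ and satisfies $\cY A_{IJ} \se \cY$ for every class. A \emph{fork} at a site is a vector $\delta_y - \delta_z$, where $y \neq z$ are targets of edges of that site. We write $\cX^0$ for the smallest module containing all forks.
\end{defn}

By a \emph{simple cycle of $M$} we mean a cyclic sequence $\gamma$ of distinct states $I_0, \dots, I_{n-1}$, $n \geq 1$, such that each $(I_i, I_{i+1})$ is a class, with subscripts read modulo $n$. The \emph{lift} $G_\gamma$ is the subgraph of $G$ formed by the fibers $V_{I_i}$ and all edges from $V_{I_i}$ to $V_{I_{i+1}}$, for all $i$.

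\begin{defn}[spectrally simple graphs]\label{defn-simple}
A family $\theta$ of complex numbers is an \emph{admissible weighting} if its nonzero members are algebraically independent over $\Q$ and its support contains all the classes of some simple cycle of $M$. The graph $G$ is \emph{spectrally simple} if, for some admissible weighting $\theta$, every nonzero eigenvalue of $A_G(\theta)$ on $\cX^0$ has a one-dimensional eigenspace in $\cX^0$.
\end{defn}

\begin{lemma}\label{lemma-factor}
Let $H \leq_R G$. If $G$ is spectrally simple, then so is $H$. If $H$ is bunchy, then $\cX^0$ lies in the kernel of the induced map $\C^{V(G)} \to \C^{V(H)}$.
\end{lemma}

\begin{proof}
Let $\Psi: G \to H$ be a right-resolver, and let $\pi$ be the linear map $\delta_v \mapsto \delta_{\partial\Psi(v)}$. It respects fibers over $M$ and intertwines the matrices $A_{IJ}$ of the two graphs. Every fork of $H$ is the image of a fork of $G$, so $\cX^0(H) \se \pi(\cX^0(G))$. The property of having at most one Jordan block for each nonzero eigenvalue passes to quotients and to invariant subspaces. This proves the first claim. If $H$ is bunchy, then $\ker \pi$ is a module containing every fork, which proves the second.
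\end{proof}

\subsection{Statements of the results}

\begin{thm}\label{thm-main}
Let $G$ be strongly connected and spectrally simple. Then $B(G) \leq_S G$, and $G$ has a unique $\leq_S$-minimal synchronizing factor, namely $O(B(G))$.
\end{thm}

For such graphs, $O(G)$ can therefore be computed in polynomial time by the algorithms of \cite{mac}, \S 7. The theorem rests on two propositions, proved in \S \ref{sec-traht} and \S \ref{sec-elim} respectively.

\begin{prop}\label{prop-no-feedback}
Let $\gamma$ be a simple cycle of $M$. If no principal component of $G_\gamma$ has a feedback state, then some colouring of $G$ has nontrivial stability relation.
\end{prop}

\begin{prop}\label{prop-feedback}
Suppose that $G$ is not bunchy, and that it is spectrally simple with respect to an admissible weighting $\theta$. Let $\gamma$ be a simple cycle in the support of $\theta$. If some principal component of $G_\gamma$ has a feedback state, then some colouring of $G$ has nontrivial stability relation.
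\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $H \leq_S G$ be $\leq_S$-minimal. It is strongly connected, it is spectrally simple by Lemma \ref{lemma-factor}, and all of its colourings have trivial stability relation. By the two propositions, $H$ is bunchy. Thus $H$ is unique by Theorem \ref{thm-mac}(2). By parts (3) and (1) of that theorem, $H \leq_S B(G) \leq_S G$, and so $H = O(B(G))$.
\end{proof}

Let $X = (X_{IJ})$ be indeterminates, and put
\[
\chi_G(X) = \frac{\det(1 - A_G(X))}{\det(1 - A_{B(G)}(X))}.
\]
The numerator is the reciprocal of the zeta function that counts the cycles of $G$ according to the classes they use. The quotient is the determinant of $1 - A_G(X)$ on the kernel of $\C^{V(G)} \to \C^{V(B(G))}$, so it is a polynomial with rational coefficients.

\begin{cor}\label{cor-classes}
The conclusions of Theorem \ref{thm-main} hold for a strongly connected graph $G$ under any one of the following hypotheses.
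\begin{enumerate}[label=(\alph*)]
\item The polynomial $\chi_G$ is squarefree. This holds in particular if $\det(1 - A_G(X))$ is squarefree.
\item Every eigenspace of the adjacency matrix of $G$ is one-dimensional.
\item For some simple cycle $\gamma$ of $M(G)$, all cycles of $G_\gamma$ lie in one strong component of $G_\gamma$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a) and (b), take $\theta$ admissible with no zero member.

(a) The substitution $X \mapsto sX$ is an automorphism of $\Q[X,s,s^{-1}]$. Hence $\chi_G(sX)$ is squarefree in that ring, and so in its localization $\Q(X)[s,s^{-1}]$. The polynomial $\chi_G(s\theta)$ therefore has simple roots. Their reciprocals are the nonzero eigenvalues of $A_G(\theta)$ on a subspace that contains $\cX^0$, by Lemma \ref{lemma-factor}. So $G$ is spectrally simple.

(b) An $n \times n$ matrix $A$ has only one-dimensional eigenspaces exactly when $1, A, \dots, A^{n-1}$ are linearly independent. For $A_G(X)$, this is the nonvanishing of one of several polynomials in $X$ with integer coefficients. One of them is nonzero at $(1,\dots,1)$, hence at $\theta$. Again $G$ is spectrally simple.

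(c) Let $H \leq_S G$ be $\leq_S$-minimal. As in the proof of Theorem \ref{thm-main}, it suffices to show that $H$ is bunchy. Every cycle of $H_\gamma$ has a power that lifts to a cycle of $G_\gamma$. Hence all cycles of $H_\gamma$ lie in one strong component, which must be its principal component. By Proposition \ref{prop-no-feedback}, some state $v_0$ lies on every cycle of $H_\gamma$.

Take $\theta$ admissible and supported on $\gamma$, and let $f \neq 0$ be a column eigenvector of $A_H(\theta)$ with nonzero eigenvalue. Every state in the support of $f$ belongs to $H_\gamma$ and has a follower there that is also in the support. The support thus contains a cycle, so $f(v_0) \neq 0$. It follows that each eigenspace with nonzero eigenvalue is one-dimensional, for columns and hence also for rows. So $H$ is spectrally simple, and Proposition \ref{prop-feedback} shows that it is bunchy.
\end{proof}

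\begin{rmk}
Suppose that every state of $M(G)$ has a single follower, so that $M(G)$ is a \emph{cycle of bunches}. Then $G_\gamma = G$ and (c) holds. A strongly connected bunchy graph over $M(G)$ is again a cycle of bunches, so we recover Theorem 4.3 of \cite{mac}, and with it the road colouring theorem. Hypothesis (c) also holds, for every $M(G)$, when $G$ has a feedback state.
\end{rmk}

\begin{rmk}
Here is a simple family that the cases listed in \S \ref{sec-intro} do not cover. Let $K$ be any graph of constant out-degree $2$ on the state set $\Z/n\Z$, connected or not. Form $G$ by adding, for each $i$, a new state $i'$ and edges $i \to i' \to i+1$. Then $M(G)$ has adjacency matrix $\left(\begin{smallmatrix} 2 & 1 \\ 1 & 0 \end{smallmatrix}\right)$. As soon as two states of $K$ each have two distinct followers, $G$ is not weakly almost bunchy in the sense of \cite{mor}. The cycle of length $2$ in $M(G)$ lifts to a single cycle, so both conjectures hold for $G$.
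\end{rmk}

\subsection{What remains open}\label{subsec-remains}

A counterexample to either conjecture would have a synchronizing factor $H$ that is $\leq_S$-minimal and not bunchy. By the results above, for \emph{every} admissible weighting $\theta$, the matrix $A_H(\theta)$ would have two independent eigenvectors in $\cX^0(H)$ with the same nonzero eigenvalue. Moreover, over every simple cycle of $M(H)$, the lift would have at least two strong components containing cycles, and one of its principal components would have a feedback state.

We do not know how to exclude such graphs. The spectral hypothesis is used only in Lemma \ref{lemma-tests}. Without it, an invariant subspace can meet an eigenspace in a line that varies with the colouring, and our count of dimensions breaks down.


\section{Stability and invariant subspaces}\label{sec-linear}

\subsection{The null space of a colouring}

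Let $\Phi$ be a colouring. For a word $u \in L_I(M)$, let $A_u = A_u^\Phi$ be the matrix with $\delta_v A_u = \delta_{v \cdot u}$ for $v \in V_I$ and with all other rows zero. Thus $A_{uu'} = A_u A_{u'}$, and $A_{IJ} = \sum_{a \in E_{IJ}(M)} A_a$.

A \emph{difference operator} of $\Phi$ in the class $(I,J)$ is a matrix $D = A_a - A_b$ with $a,b \in E_{IJ}(M)$. For $\mu \in \cX_I$,
\begin{equation}\label{eq-diff}
\mu D = \sum_{v \in V_I} \mu(v) \, (\delta_{v \cdot a} - \delta_{v \cdot b}).
\end{equation}
This is a combination of forks at the sites $(v,J)$ with $\mu(v) \neq 0$. Both $\mu D$ and $\mu A_a$ depend on $\Phi$ only through its choices at those sites. Every fork has the form $\delta_v D$.

A \emph{$\Phi$-module} is a module invariant under all the matrices $A_a^\Phi$. Since $|E_{IJ}(M)| \, A_a = A_{IJ} + \sum_b (A_a - A_b)$, it is the same to require invariance under the difference operators. In particular, $\cX^0$ is a $\Phi$-module for every $\Phi$.

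\begin{defn}[null space]
Let $\cN_\Phi$ be the direct sum, over $I \in V(M)$, of the spaces
\[
\{ \mu \in \cX_I \, | \, \mu A_u = 0 \text{ for every minimal word } u \in L_I(M) \}.
\]
Put $\cN_\Phi^0 = \cN_\Phi \cap \cX^0$. Let $\cW_\Phi$ be the span of $\cN_\Phi$ and the indicator vectors $\one_U$ of the minimal images $U$.
\end{defn}

\begin{lemma}\label{lemma-null}
\begin{enumerate}[label=(\arabic*)]
\item The spaces $\cN_\Phi$ and $\cW_\Phi$ are $\Phi$-modules.
\item If $U, U'$ are minimal images in the same fiber, then $\one_U - \one_{U'} \in \cN_\Phi$. For every difference operator $D$ of $\Phi$, we have $\cW_\Phi D \se \cN^0_\Phi$.
\item For $p,q$ in the same fiber, $p \sim_\Phi q$ if and only if $\delta_p - \delta_q \in \cN_\Phi$.
\item There is a strictly positive vector $w$ that belongs to $\cW_\Phi$ for every colouring $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u$ is minimal then so is $au$, and $\one_U A_a = \one_{U \cdot a}$ when $U$ is a minimal image over the source of $a$. This proves (1). A minimal word carries $U$ and $U'$ bijectively onto the same set, which gives the first claim of (2). The second follows from $\one_U (A_a - A_b) = \one_{U \cdot a} - \one_{U \cdot b}$, together with (1) and \eqref{eq-diff}. Part (3) restates Lemma \ref{lemma-min-img}.

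For (4), let $d_I$ be the out-degree of $I \in V(M)$. The matrix $\Pi = \sum d_I^{-1} A_{IJ}$ is stochastic and irreducible, and does not depend on $\Phi$. Let $w$ be its stationary vector. The vectors $\one_U \Pi^n$ lie in $\cW_\Phi$, and their Ces\`aro averages converge to $|U| w$.
\end{proof}

We shall also let the matrices act on column vectors, which we regard as functions on $V(G)$; thus $(A_u f)(v) = f(v \cdot u)$ for $v$ over the source of $u$. A \emph{$\Phi$-comodule} is a space of functions that is closed under restriction to each fiber (with extension by zero) and under each map $f \mapsto A_a f$. The next two lemmas are proved in \S \ref{sec-proofs}.

\begin{lemma}\label{lemma-dual}
Let $\cY$ be a $\Phi$-module that is not contained in $\cN_\Phi$. Then there is a nonzero $\Phi$-comodule $\cE$ such that $\cN_\Phi f = 0$ for all $f \in \cE$, while $\cY f \neq 0$ for all nonzero $f \in \cE$.
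\end{lemma}

\begin{lemma}\label{lemma-not-nilp}
Let $\theta$ be an admissible weighting, and let $\gamma$ be a simple cycle in its support. Suppose that some principal component of $G_\gamma$ has a feedback state. Then, for every colouring $\Phi$, the matrix $A_G(\theta)$ is not nilpotent on any nonzero $\Phi$-comodule.
\end{lemma}

\subsection{Tests}

For the rest of this section and throughout \S \ref{sec-elim}, we assume the hypotheses of Proposition \ref{prop-feedback} and write $T = A_G(\theta)$. Every module is invariant under $T$.

\begin{lemma}\label{lemma-tests}
There is a family of pairs $\tau = (\cP_\tau, \cQ_\tau)$, with $\cP_\tau$ a subspace of $\cX^0$ and $\cQ_\tau$ a module contained in $\cX^0$, that has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item For each $\tau$ and each module $\cY \se \cX^0$, exactly one of $\cP_\tau \se \cY$ and $\cY \se \cQ_\tau$ holds.
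\item If $\cY' \se \cY \se \cX^0$ are modules and $T$ is not nilpotent on $\cY / \cY'$, then some $\tau$ satisfies $\cP_\tau \se \cY$ and $\cY' \se \cQ_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda \neq 0$ be an eigenvalue of $T$ on $\cX^0$. Its generalized eigenspace in $\cX^0$ is a single Jordan block, so the $T$-invariant subspaces of that eigenspace form a chain $0 = K_0 \subset K_1 \subset \dots \subset K_d$. Let $K'$ be the sum of the other generalized eigenspaces in $\cX^0$. For $1 \leq i \leq d$, form the pair consisting of $K_i$ and the largest module contained in $K_{i-1} \oplus K'$.

A module $\cY \se \cX^0$ is the direct sum of $\cY \cap K'$ and some $K_j$. It contains $K_i$ when $j \geq i$, and it lies in $K_{i-1} \oplus K'$ when $j < i$. This gives (1). In (2), the index $j$ is larger for $\cY$ than for $\cY'$ at some $\lambda \neq 0$, and we take $i$ to be the larger index.
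\end{proof}

\begin{defn}[tests]
We call these pairs \emph{tests}. A test $\tau$ is \emph{alive} for a colouring $\Phi$ if $\cN^0_\Phi \se \cQ_\tau$. It \emph{sees} a site if some fork at that site lies outside $\cQ_\tau$.
\end{defn}

Neither the tests nor the sites that they see depend on a colouring. For a set $S$ of sites and a class $(I,J)$, write $S_{IJ} = \{ v \in V_I \, | \, (v,J) \in S \}$. The next lemma says that a module contributes no obstruction to stability if it differs from $\cW_\Phi$ only at unseen sites.

\begin{lemma}\label{lemma-unseen}
Let $\Phi$ be a colouring, and let $\sZ$ be a set of sites, none of which is seen by a test alive for $\Phi$. Let $\cY$ be a module with the following property: for each class $(I,J)$, every $\nu \in \cY_I$ can be written as $\nu = \mu + \nu_0$, where
\begin{itemize}
\item $\mu \in \cW_\Phi$ and $\nu_0$ is supported on $\sZ_{IJ}$;
\item $\nu_0 D \in \cY$ for each difference operator $D$ of $\Phi$ in the class $(I,J)$.
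\end{itemize}
Then $\cY \cap \cX^0 \se \cN_\Phi$.
\end{lemma}

\begin{proof}
Put $\cY^+ = \cY + \cW_\Phi$, and let $D$ be a difference operator of $\Phi$. By Lemma \ref{lemma-null}(2) and \eqref{eq-diff}, each vector in $\cY^+ D$ is the sum of a vector in $\cN^0_\Phi$ and a vector in $\cY$ that is a combination of forks at sites of $\sZ$. So $\cY^+$ is a $\Phi$-module, and $\cY^+ D \se \cQ_\tau$ for every test $\tau$ alive for $\Phi$.

Let $\cD$ be the smallest module containing $\cN^0_\Phi$ and all the spaces $\cY^+ D$. It lies in $\cY^+ \cap \cX^0$, so it is invariant under the difference operators and is a $\Phi$-module. It also lies in $\cQ_\tau$ for every $\tau$ alive for $\Phi$. By Lemma \ref{lemma-tests}, $T$ is nilpotent on $\cD / \cN^0_\Phi$, say $\cD T^n \se \cN^0_\Phi$.

We claim that $\cD \se \cN_\Phi$. Otherwise, apply Lemma \ref{lemma-dual} to $\cD$ to obtain a comodule $\cE$. For $f \in \cE$ we have $T^n f \in \cE$ and $\cD T^n f = 0$, so $T^n f = 0$. This contradicts Lemma \ref{lemma-not-nilp}. Hence $\cY^+ D \se \cN_\Phi$ for every $D$.

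Now suppose that the $\Phi$-module $\cY^0 = \cY^+ \cap \cX^0$ is not contained in $\cN_\Phi$, and let $\cE$ be the comodule that Lemma \ref{lemma-dual} provides for $\cY^0$. For $f \in \cE$ and any $D$, we have $Df \in \cE$ and $\cY^0 D f = 0$, so $Df = 0$. Therefore every fork annihilates $\cE$. The annihilator of $\cE$ is a module, so it contains $\cX^0$, and in particular $\cY^0$. This forces $\cE = 0$, a contradiction.
\end{proof}


\section{Constructing a colouring by elimination}\label{sec-elim}

\subsection{Ranks and stages}

For a module $\cH$ and a set $S$ of sites, define
\[
\rk(\cH, S) = \sum_{(I,J)} \dim \{ \mu|_{S_{IJ}} \, | \, \mu \in \cH_I \}.
\]
We use two elementary properties of this rank.
\begin{enumerate}[label=(R\arabic*)]
\item Deleting a site $(v,J)$ of class $(I,J)$ from $S$ lowers the rank by at most $1$. If the rank does drop, then some $\mu \in \cH_I$ vanishes on $S_{IJ} \sm \{v\}$ and has $\mu(v) \neq 0$.
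\item If $\cH \se \cH'$, then $\rk(\cH,S) \leq \rk(\cH',S)$. If equality holds, then for each class $(I,J)$, every vector in $\cH'_I$ agrees on $S_{IJ}$ with a vector in $\cH_I$.
\end{enumerate}

For a nonempty set $\cC$ of colourings, define the module
\[
\cH(\cC) = \bigcap_{\Phi \in \cC} \cW_\Phi .
\]
It grows when $\cC$ shrinks. Although it need not be a $\Phi$-module for any $\Phi$, Lemma \ref{lemma-null}(1) gives the following substitute.
\begin{enumerate}[label=(R\arabic*), start=3]
\item Let $\nu \in \cH(\cC)_I$ and $a \in E_{IJ}(M)$. If all members of $\cC$ make the same choice at each site $(v,J)$ with $\nu(v) \neq 0$, then $\nu A_a^\Phi$ is the same for all $\Phi \in \cC$ and belongs to $\cH(\cC)$.
\end{enumerate}

\begin{defn}[stage]
A \emph{stage} consists of a nonempty set $\cC$ of colourings and a partition of the sites into a set $\sF$ of \emph{free} sites, a set $\sP$ of \emph{pivots}, and a set $\sZ$ of \emph{frozen} sites, such that:
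\begin{enumerate}[label=(S\arabic*)]
\item every free site is split, every system of choices at the free sites is made by some member of $\cC$, and all members of $\cC$ make the same choice at each frozen site;
\item no frozen site is seen by a test that is alive for some member of $\cC$;
\item $\rk(\cH(\cC), \sF \cup \sP) > |\sP|$.
\end{enumerate}
\end{defn}

One should think of the choices at the pivots as being dictated by the choices at the free sites. Condition (S3) supplies a vector that vanishes at the pivots, and so is unaffected by those dictated choices.

\begin{lemma}\label{lemma-step}
Given a stage, either there is a stage with one fewer free site, or some colouring has nontrivial stability relation.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-feedback}, assuming Lemma \ref{lemma-step}]
Let the split sites be free, let there be no pivots, and freeze the remaining sites. Fix a choice at each frozen site, and let $\cC$ consist of all colourings that make these choices. Condition (S1) is clear, and (S2) holds because the frozen sites have no forks. Since $G$ is not bunchy, there is a free site, and the positive vector $w \in \cH(\cC)$ of Lemma \ref{lemma-null}(4) gives (S3). So a stage exists.

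On the other hand, every stage has a free site, because $\rk(\cH(\cC), \sP) \leq |\sP|$. Applying Lemma \ref{lemma-step} to a stage with as few free sites as possible gives the result.
\end{proof}

\subsection{Proof of Lemma \ref{lemma-step}}

Write $\cH = \cH(\cC)$. By (S3), there is a class $(I,J)$ for which the restriction of $\cH_I$ to $(\sF \cup \sP)_{IJ}$ has dimension greater than $|\sP_{IJ}|$. Hence there are a vector $\mu \in \cH_I$ and a free site $s = (v,J)$ of this class such that
\[
\mu|_{\sP_{IJ}} = 0 \qquad \text{and} \qquad \mu(v) \neq 0.
\]
Fix distinct letters $a,b \in E_{IJ}(M)$, which exist because $s$ is split. Depending on whether $s$ is seen, we make it a pivot or we freeze it.

\medskip
\noindent\textbf{Case 1: the site $s$ is seen by a test $\tau$ that is alive for some $\Phi_0 \in \cC$.}

Let $\delta_y - \delta_z \notin \cQ_\tau$ be a fork at $s$. Put
\[
\cC' = \{ \Phi \in \cC \, | \, \mu (A_a^\Phi - A_b^\Phi) \notin \cQ_\tau \}.
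\]
We show that $\cC'$ gives a stage with free sites $\sF \sm \{s\}$, pivots $\sP \cup \{s\}$, and frozen sites $\sZ$.

Take any system of choices at $\sF \sm \{s\}$. By (S1), it is made by two colourings in $\cC$ for which $(v \cdot a, v \cdot b)$ equals $(y,z)$ and $(z,y)$ respectively. Outside $s$, these colourings can differ only at pivots, and $\mu$ vanishes on $\sP_{IJ}$. By \eqref{eq-diff}, their vectors $\mu(A_a - A_b)$ differ by $2\mu(v)(\delta_y - \delta_z) \notin \cQ_\tau$. So at least one of them belongs to $\cC'$. This proves (S1). Condition (S2) is inherited from $\cC$.

Let $\cH' = \cH(\cC')$. For $\Phi \in \cC'$, Lemma \ref{lemma-null}(2) gives $\mu(A_a^\Phi - A_b^\Phi) \in \cN^0_\Phi$. Thus $\cN^0_\Phi \not\se \cQ_\tau$, and so $\cP_\tau \se \cN^0_\Phi$ by Lemma \ref{lemma-tests}(1). As this holds for all $\Phi \in \cC'$, we obtain
\begin{equation}\label{eq-gain}
\cP_\tau \se \cH' \cap \cX^0 .
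\end{equation}

The set $\sF \cup \sP$ is unchanged and there is one more pivot. So (S3) will follow if $\rk(\cH', \sF \cup \sP) > \rk(\cH, \sF \cup \sP)$. Suppose instead that these ranks are equal. Let $(I',J')$ be any class and let $\nu \in \cH'_{I'}$. By (R2), $\nu$ is the sum of a vector in $\cH \se \cW_{\Phi_0}$ and a vector $\nu_0 \in \cH'$ supported on $\sZ_{I'J'}$. The colouring $\Phi_0$ agrees with the members of $\cC'$ at the frozen sites. By (R3) for $\cC'$, it follows that $\nu_0 D \in \cH'$ for every difference operator $D$ of $\Phi_0$ in this class.

In view of (S2), Lemma \ref{lemma-unseen} applies to $\Phi_0$, $\sZ$ and $\cY = \cH'$. With \eqref{eq-gain}, it gives $\cP_\tau \se \cN^0_{\Phi_0}$. But $\tau$ is alive for $\Phi_0$, so this contradicts Lemma \ref{lemma-tests}(1). Hence (S3) holds.

\medskip
\noindent\textbf{Case 2: the site $s$ is seen by no test that is alive for a member of $\cC$.}

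Let $\delta_y - \delta_z$ be any fork at $s$. Take a choice at $s$ with $(v \cdot a, v \cdot b) = (y,z)$, and a second choice obtained from it by exchanging $a$ and $b$. Let $\cC_1$ and $\cC_2$ be the sets of members of $\cC$ that make these two choices, and write $\cH^i = \cH(\cC_i)$. Each $\cC_i$ satisfies (S1) and (S2) with free sites $\sF \sm \{s\}$, pivots $\sP$, and frozen sites $\sZ' = \sZ \cup \{s\}$. If one of them satisfies (S3), we are done.

Suppose that neither does, and put $S = (\sF \cup \sP) \sm \{s\}$. For $i = 1,2$,
\[
|\sP| \leq \rk(\cH, \sF \cup \sP) - 1 \leq \rk(\cH, S) \leq \rk(\cH^i, S) \leq |\sP|,
\]
so equality holds throughout. By (R1), some $\mu' \in \cH_I$ is supported on $\sZ'_{IJ}$ and has $\mu'(v) \neq 0$. Choose $\Phi_i \in \cC_i$. By (R3), $\mu' A_a^{\Phi_i} \in \cH^i$, and these two vectors differ by $\mu'(v)(\delta_y - \delta_z)$. Therefore
\[
\delta_y - \delta_z \in \cY := \cH^1 + \cH^2 .
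\]

We check that Lemma \ref{lemma-unseen} applies to $\Phi_1$, $\sZ'$ and $\cY$. No site of $\sZ'$ is seen by a test alive for $\Phi_1$. By linearity, it is enough to decompose a vector $\nu \in \cH^i_{I'}$, where $(I',J')$ is any class and $i \in \{1,2\}$. By (R2), $\nu$ is the sum of a vector in $\cH \se \cW_{\Phi_1}$ and a vector $\nu_0 \in \cH^i$ supported on $\sZ'_{I'J'}$. For each letter $c \in E_{I'J'}(M)$, (R3) gives $\nu_0 A_c^{\Phi_i} \in \cH^i$. On $\sZ'$, the colourings $\Phi_1$ and $\Phi_2$ differ only by the exchange at $s$. So $\nu_0 A_c^{\Phi_1}$ differs from $\nu_0 A_c^{\Phi_i}$ by a multiple of $\delta_y - \delta_z$, and thus belongs to $\cY$. Hence $\nu_0 D \in \cY$ for every difference operator $D$ of $\Phi_1$ in the class, as required.

The lemma now gives $\delta_y - \delta_z \in \cN_{\Phi_1}$. By Lemma \ref{lemma-null}(3), the distinct states $y$ and $z$ are stable for $\Phi_1$. \qed


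\section{Proofs of the structural lemmas}\label{sec-proofs}

\subsection{Proof of Lemma \ref{lemma-dual}}

Choose $\mu \in \cY_I$ and a minimal word $u \in L_I(M)$ with $\mu A_u \neq 0$. Let $J$ be the end of $u$, and let $U = V_I \cdot u$. The space
\[
Y = \{ \nu \in \cY \, | \, \nu \text{ is supported on } U \}
\]
contains $\mu A_u$, so it is nonzero. Precede $u$ by a path from $J$ to $I$. The resulting closed word at $J$ is minimal, has image $U$, and permutes $U$. A suitable power $e$ of it is therefore a minimal word with $V_J \cdot e = U$ that fixes $U$ pointwise.

For any closed word $u'$ at $J$, possibly empty, the word $u'e$ permutes $U$. This permutation preserves $Y$, because $\cY$ is a $\Phi$-module. It has finite order, so its inverse preserves $Y$ too.

For $\nu \in Y$, define a function $f_\nu$ by $f_\nu(p) = \overline{\nu(p \cdot e)}$ for $p \in V_J$, and $f_\nu = 0$ elsewhere. Let $\cE$ be the span of the functions $f_\nu$ and $A_{u'} f_\nu$, where $\nu \in Y$ and $u'$ ends at $J$. This is a $\Phi$-comodule, and it is nonzero since $\nu f_\nu = \sum_p |\nu(p)|^2$. It is annihilated by $\cN_\Phi$, because $f_\nu = A_e f_\nu$ and all the words $u'e$ are minimal.

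Let $\cE' = \{ f \in \cE \, | \, \cY f = 0 \}$, which is also a $\Phi$-comodule. Suppose that it is nonzero. Take $f \in \cE'$ supported on one fiber, and a state $q$ with $f(q) \neq 0$. By strong connectedness, there are $p \in U$ and a word $u''$ with $p \cdot u'' = q$. Then $g = A_e A_{u''} f$ belongs to $\cE'$, and $g(p) = f(q) \neq 0$.

The function $g$ is a linear combination of functions $A_e A_{u'} f_\nu$, where $u'$ is a closed word at $J$ and $\nu \in Y$. Each of these equals $f_{\nu'}$, where $\nu'(p') = \nu(p' \cdot u'e)$ for $p' \in U$. By the invariance of $Y$ noted above, $\nu' \in Y$. Hence $g = f_\nu$ for some nonzero $\nu \in Y$. Then $\nu g = \sum_p |\nu(p)|^2 \neq 0$, although $\nu \in \cY$ and $g \in \cE'$. This contradiction shows that $\cE' = 0$. \qed

\subsection{Proof of Lemma \ref{lemma-not-nilp}}

Let $A_\gamma$ be the sum of the matrices $A_{IJ}$ over the classes of $\gamma$. This is the adjacency matrix of $G_\gamma$, extended by zeros. Let $v_0$ be a feedback state of a principal component $K$ of $G_\gamma$. Since $K$ has no cycle avoiding $v_0$, there are finitely many first-return paths at $v_0$. Let $n_\ell$ be the number of length $\ell$, and let $L$ be the greatest length.

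Every path of length $L$ from $v_0$ in $G_\gamma$ stays in $K$. It must revisit $v_0$, since otherwise it would extend to a longer first-return path. Sorting these paths by the time of first return gives
\[
\delta_{v_0} A_\gamma^L = \sum_{\ell = 1}^{L} n_\ell \, \delta_{v_0} A_\gamma^{L - \ell}.
\]
As $n_L \neq 0$, we can solve for the last term: $\delta_{v_0} = \delta_{v_0} \, q(A_\gamma) A_\gamma$ for some polynomial $q$. Therefore $\delta_{v_0} = \delta_{v_0} \, q(A_\gamma)^n A_\gamma^n$ for all $n$.

Let $\cE$ be a nonzero $\Phi$-comodule. By the strong connectedness of $G$, it contains a function $f$ with $f(v_0) \neq 0$. The last identity shows that $A_\gamma^n f \neq 0$ for all $n$. So $A_\gamma$ is not nilpotent on $\cE$.

Let $X$ have an indeterminate entry on each class in the support of $\theta$, and zero entries elsewhere. Put $P(X) = \det\big( (1 - A_G(X))|_{\cE} \big)$. This polynomial is not constant, as one sees by specializing $A_G(X)$ to a multiple of $A_\gamma$. It has constant term $1$ and divides $\det(1 - A_G(X))$, which has integer coefficients, so its coefficients are algebraic numbers. The nonzero members of $\theta$ are algebraically independent, so no nonzero homogeneous part of $P$ vanishes at $\theta$. Thus $P(s\theta)$ is a nonconstant polynomial in $s$, which means that $A_G(\theta)$ is not nilpotent on $\cE$. \qed


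\section{Proof of Proposition \ref{prop-no-feedback}, following Trahtman}\label{sec-traht}

The use of a unique tallest tree, and the choice of a map with as many periodic points as possible, are due to Trahtman \cite{traht}; see also \cite{bp} and \cite{mac}, \S 9. We need a variant that applies to several components at once, and whose exceptional case is a feedback state.

\subsection{Selections and their heights}

Let $\sigma$ be a map from a finite set to itself. The \emph{height} of a point $v$ is the least $j \geq 0$ such that $\sigma^j(v)$ is periodic, and the height $h(\sigma)$ of the map is the greatest height of a point. A \emph{selection} on a graph is a map that sends each state to one of its followers.

\begin{lemma}\label{lemma-heights}
If all selections on a strongly connected graph $K$ have the same height, then $K$ has a feedback state.
\end{lemma}

\begin{proof}
Let $h$ be the common height. If $h = 0$, every selection is a permutation. Changing a permutation at one point never gives a permutation, so each state has a single follower and every state is a feedback state. Assume that $h \geq 1$. All cycles in this proof are simple. We use two observations.
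\begin{enumerate}[label=(\roman*)]
\item There is no path through $h+1$ distinct states that continues into an infinite path avoiding those states. Indeed, by following the infinite path until it first repeats a state, we would obtain a selection of height greater than $h$.
\item A cycle with more than $h$ states meets every cycle. Otherwise, we could go around it and then take a shortest path from it to a disjoint cycle, contradicting (i).
\end{enumerate}

Choose a selection $\sigma$ with as many periodic points as possible. Let $p_1$ have height $h$, and put $p_{i+1} = \sigma(p_i)$ for $i < h$. Let $r = \sigma(p_h)$, and let $C$ be the cycle of $\sigma$ through $r$. Choose a state $v$ with an edge to $p_1$, and let $\sigma'$ be obtained from $\sigma$ by sending $v$ to $p_1$.

If $v$ were one of the $p_i$, then $\sigma'$ would have all the cycles of $\sigma$ and one more. If $v$ were neither on $C$ nor among the $p_i$, then the path $v, p_1, \dots, p_h$ would contradict (i). So $v \in C$. Let $v, q_1, \dots, q_k, r$ be the arc of $C$ from $v$ to the next visit to $r$. In $\sigma'$, the cycle $C$ is replaced by the cycle $C'$ that uses the $p_i$ in place of the $q_i$. Maximality gives $k \geq h$, and (i), applied to the path through the $q_i$, gives $k \leq h$.

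Thus $k = h$, and $C$ and $C'$ have the same length, which exceeds $h$. By (ii), each of them meets every cycle. In particular, $C$ is the only cycle of $\sigma$. Since every cycle of $K$ extends to a selection, no cycle is longer than $C$.

Write $P = \{p_1, \dots, p_h\}$ and $Q = \{q_1, \dots, q_h\}$, and let $C_0 = C \cap C'$ be the arc from $r$ to $v$. The sets $P$ and $Q$ play symmetric roles in what follows. We show that $v$ is a feedback state. Suppose that some cycle $C''$ avoids $v$.

First suppose that $C''$ meets $C_0$, at a state $v'$. Starting from $r$, follow $C_0$ to $v'$, and then follow $C''$. If this path never meets $P \cup Q$, it is an infinite path from $r$ avoiding $Q \cup \{v\}$. Otherwise, by symmetry, we may assume that it meets $P$ first. We then follow $P$ back to $r$ and repeat, which again gives an infinite path from $r$ avoiding $Q \cup \{v\}$. In both cases, the path $v, q_1, \dots, q_h$ contradicts (i).

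Now suppose that $C''$ avoids $C_0$. It meets $C$, so it meets $Q$. Cut it into segments at its visits to $P \cup Q$. The interior of each segment avoids $C \cup C'$. Since $C''$ is closed, the subscript cannot increase along every segment. By symmetry, some segment runs from $p_i$ to $p_j$ or to $q_j$, with $j \leq i$. If it ends at $p_j$, then it combines with $p_j, \dots, p_i$ to give a cycle disjoint from $C$. If it ends at $q_j$, then it combines with $q_j, \dots, q_h$, the arc $C_0$, and $p_1, \dots, p_i$ to give a cycle of length at least $(h - j + 1) + |C_0| + i > |C|$. Both are impossible.
\end{proof}

\begin{lemma}\label{lemma-unique}
Let $\sigma, \sigma'$ be maps of a finite set $R$ to itself that differ at only one point. Suppose that $h' = h(\sigma') > h(\sigma)$. Then $(\sigma')^{h'-1}(R)$ contains exactly one point that is not periodic for $\sigma'$.
\end{lemma}

\begin{proof}
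Let $x$ be the point where the maps differ. The points in question are those of the form $p = (\sigma')^{h'-1}(v)$, where $v$ has height $h'$ under $\sigma'$. Consider the orbit segment $v, \sigma'(v), \dots, p$.

If the segment contains $x$, then $x$ is not periodic for $\sigma'$, and $p$ is the last non-periodic point in the $\sigma'$-orbit of $x$.

If it does not contain $x$, then $p = \sigma^{h'-1}(v)$ is periodic for $\sigma$ but not for $\sigma'$. So $p$ lies on a cycle of $\sigma$ through $x$. Listed from $\sigma(x)$ to $x$, this cycle is an orbit segment of $\sigma'$. Since $p \neq x$ and $\sigma'(p)$ is periodic for $\sigma'$, the point $x$ is periodic for $\sigma'$, and $p$ is the last point of the list that is not.

The two cases exclude each other, and in each of them $p$ does not depend on $v$.
\end{proof}

\subsection{Obtaining a stable pair}

\begin{proof}[Proof of Proposition \ref{prop-no-feedback}]
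Let $R$ be the union of the principal components of $G_\gamma$. The height of a selection on $R$ is the maximum of its heights on the components. By Lemma \ref{lemma-heights}, on each component the least possible height is smaller than the greatest. So a selection that has least height on every component is lower than one that has greatest height on every component. Passing from the first to the second one state at a time, we find selections $\sigma, \sigma'$ that differ at one state and have $h' = h(\sigma') > h(\sigma)$. Let $p = (\sigma')^{h'-1}(v)$ be the unique point given by Lemma \ref{lemma-unique}.

Choose one letter $a_I$ in each class $(I,J)$ of $\gamma$. The states of $\gamma$ are distinct, so there is a colouring $\Phi$ with $q \cdot a_I = \sigma'(q)$ for all $q \in R \cap V_I$ and all $I$ on $\gamma$.

There is a minimal image $U$ with $v \in U \se R$. To see this, start with any minimal image containing $v$. Every state of $G_\gamma$ has a path in $G_\gamma$ to $R$, and no such path leaves $R$. Using words along $\gamma$, we can therefore move the elements into $R$ one after another. The image of $v$ stays in the principal component of $v$, so a further word along $\gamma$ returns it to $v$.

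Now $U_1 = (\sigma')^{h'-1}(U)$ is a minimal image. It consists of $p$ and some periodic points of $\sigma'$. Let $L \geq 1$ be a common multiple of the cycle lengths of $\sigma'$, and put $q = (\sigma')^L(p)$. The point $q$ is periodic, so $q \neq p$. The minimal image $U_2 = (\sigma')^L(U_1)$ lies in the same fiber as $U_1$ and is obtained from it by replacing $p$ with $q$. By Lemma \ref{lemma-null}(2),
\[
\delta_p - \delta_q = \one_{U_1} - \one_{U_2} \in \cN_\Phi ,
\]
and so $p \sim_\Phi q$ by Lemma \ref{lemma-null}(3).
\end{proof}


\end{document}
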